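\documentclass[11pt,reqno]{amsart}

\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\sK}{\mathcal K}
\newcommand{\E}{\mathscr E}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quantitative homogenization with stable-like jumps]
{A short proof of quantitative homogenization for time-dependent random conductance models with stable-like jumps}
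\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the quantitative homogenization theorem of Chen, Chen, Kumagai and Wang for random walks on $\Z^d$ with jump rates $w_{t,x,y}|x-y|^{-d-\alpha}$, where $\alpha\in(0,2)$ and the coefficients are bounded, independent over edges and possibly degenerate. The Dirichlet form is written as an integral of complete-graph forms on balls, and Hoeffding's inequality compares each of them with its mean. An energy estimate then gives the result, for all $\alpha$ at once and without correctors. The rate obtained is better than the known one, and neither continuity in time nor the condition $d>\alpha$ is needed.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{s1}

Let $d\ge1$ and $\alpha\in(0,2)$. This paper concerns the speed at which solutions of parabolic equations for the random operators
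\begin{equation}\label{e:Lk}
\LL_t^{k,\w}f(x):=k^{-d}\sum_{y\in k^{-1}\Z^d:\,y\ne x}\big(f(y)-f(x)\big)\frac{w_{k^\alpha t,kx,ky}(\w)}{|x-y|^{d+\alpha}},
\qquad x\in k^{-1}\Z^d,
\end{equation}
converge as $k\to\infty$. A rate was found by Chen, Chen, Kumagai and Wang \cite[Theorem 1.1]{CCKW}. Our aim is to prove their theorem by a much shorter argument. We work under the following hypothesis, in which $E$ is the set of unordered pairs of distinct points of $\Z^d$.

\medskip
\noindent{\bf Assumption (A)}: {\it The coefficients $w_{t,x,y}=w_{t,y,x}$, $t\ge0$, $\{x,y\}\in E$, are jointly measurable in $(t,\w)$, and there are constants $0<K_1\le M$ such that for each fixed $t\ge0${\rm:}
\begin{itemize}
\item[(i)] $0\le w_{t,x,y}\le M$ for all $\{x,y\}\in E${\rm;}
\item[(ii)] the variables $w_{t,x,y}$, $\{x,y\}\in E$, are independent and have a common mean $\sK(t)\ge K_1$.
\end{itemize}}
\medskip

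Fix a constant $\sK>0$ and put
$$
\Lambda f(x):={\rm p.v.}\int_{\R^d}\frac{f(x+z)-f(x)}{|z|^{d+\alpha}}\,dz,\qquad
\bar\LL:=\sK\Lambda,\qquad
\pi(t):=\frac1t\int_0^t|\sK(s)-\sK|^2\,ds.
$$
Assumption (H) of \cite{CCKW} is stronger than (A). It also asks that $\pi(t)\to0$ as $t\to\infty$, that distinct edges be independent when observed at different times, and that $t\mapsto w_{t,x,y}$ satisfy Kolmogorov's continuity criterion. Under (H) one takes the continuous version of the coefficients, as in \cite{CCKW}, and this version is jointly measurable.

Given $T>0$ and data $g$, $h$, we compare the solutions of
\begin{align}
\partial_t\bar u&=\bar\LL\bar u+h\quad\text{on }(0,T]\times\R^d, &\bar u(0,\cdot)&=g,\label{e:bar}\\
\partial_tu_k^\w&=\LL_t^{k,\w}u_k^\w+h\quad\text{on }(0,T]\times k^{-1}\Z^d, &u_k^\w(0,\cdot)&=g.\label{e:uk}
\end{align}
A solution of \eqref{e:uk} is an absolutely continuous map from $[0,T]$ to $L^2(k^{-1}\Z^d)$ which satisfies the equation for a.e.\ $t$. This includes the $C^1$ solutions of \cite{CCKW}. We regard $u_k^\w(t,\cdot)$ as a function on $\R^d$, equal to $u_k^\w(t,x)$ on $x+(0,k^{-1}]^d$ for $x\in k^{-1}\Z^d$. Let $\rho(x):=(1+|x|)^{-d}$ and
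$$
N(\bar u):=\sup_{t\in[0,T],\,x\in\R^d}\rho(x)^{-1}\Big(|\partial_t\bar u(t,x)|+\sum_{i=0}^2|\nabla^i\bar u(t,x)|\Big).
$$

\begin{theorem}\label{T:main}
Suppose that {\bf Assumption (A)} holds, and let $0<\sigma\le2-\alpha$ with $\sigma<d$. There is a constant $C_0=C_0(d,\alpha,\sigma,K_1,M)$ such that, for a.e.\ $\w$ and every $T>0$, there is $k_0(\w)\ge3$ with the following property. If $k\ge k_0(\w)$, if $\bar u\in C^1([0,T];C_b^2(\R^d))$ solves \eqref{e:bar} with $N(\bar u)<\infty$, and if $u_k^\w$ solves \eqref{e:uk}, then
\begin{equation}\label{e:main}
\sup_{t\in[0,T]}\|u_k^\w(t,\cdot)-\bar u(t,\cdot)\|_{L^2(\R^d)}
\le C_0(1+T)N(\bar u)\bigg(\sqrt{\pi(k^\alpha T)}+\Big(\frac{\log^{1/d}k}{k}\Big)^{\sigma/2}\bigg).
\end{equation}
The random variable $k_0$ does not depend on $g$, $h$ or $\bar u$.
\end{theorem}

To state the theorem of \cite{CCKW}, let $\beta\in(0,\infty]$ and $g\in C_c^2(\R^d)$. The class $\mathscr S_{\beta,g,T}$ consists of the functions $h=\partial_tf-\bar\LL f$, where $f\in C^1([0,T];C_b^3(\R^d))$, $f(0,\cdot)=g$, and $\partial_tf$ and $\nabla^if$, $0\le i\le3$, are bounded by a multiple of $(1+|x|)^{-d-\beta}$. For $\beta=\infty$ this means that they are bounded and vanish outside a fixed ball. For such $h$, the unique bounded solution of \eqref{e:bar} is $\bar u=f$. For $\gamma>0$ and $d>\alpha$, write
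$$
\kappa:=\frac{d+2\beta}{2d+\alpha+2\beta}\quad(\kappa:=1\text{ if }\beta=\infty),\qquad
\ell:=\frac{\alpha(1+\gamma)}{(4(d-\alpha))\wedge2d}.
$$

\begin{corollary}[{\cite[Theorem 1.1]{CCKW}}]\label{C:CCKW}
Suppose that {\bf Assumption (A)} holds {\rm(}for instance, that {\rm(H)} holds{\rm)} and that $d>\alpha$. Let $T>0$, $g\in C_c^2(\R^d)$, $\beta\in(0,\infty]$ and $h\in\mathscr S_{\beta,g,T}$. For a.e.\ $\w$ and every $\gamma>0$, there are a non-random constant $C_0$, depending on $T$, $f$, $g$ and $\gamma$, and a random variable $k_0(\w)$, depending on $T$ and $\gamma$ but not on $f$ or $g$, such that for $k\ge k_0(\w)$,
$$
\sup_{t\in[0,T]}\|u_k^\w(t,\cdot)-\bar u(t,\cdot)\|_{L^2(\R^d)}\le C_0\sqrt{\pi(k^\alpha T)}+C_0r_k,
$$
where
$$
r_k:=\begin{cases}
\min\Big\{k^{-\alpha\kappa/2}\log^\ell k,\ k^{-\frac{(1-\alpha)\wedge(d/2)}{1+\gamma}}\log^{1/2}k\Big\},&\alpha\in(0,1),\\
k^{-\kappa/2}\log^{1+\ell}k,&\alpha=1,\\
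k^{-(2-\alpha)\kappa/2}\log^\ell k,&\alpha\in(1,2).
\end{cases}
$$
\end{corollary}

\begin{remark}
If $d\ge2$, we may take $\sigma=2-\alpha$. The last term in \eqref{e:main} is then $k^{-(2-\alpha)/2}\log^{(2-\alpha)/(2d)}k$, whatever the value of $\beta$. This improves $r_k$ by a power of $k$ when $\beta<\infty$ or $\alpha<1$, and by a power of $\log k$ otherwise. We do not claim that it is optimal.
\end{remark}

Qualitative homogenization for stable-like conductance models is treated in \cite{CKK,CKW,FH}. The first rates, for static coefficients and resolvents, are in \cite{CCKW0}. The proofs in \cite{CCKW0,CCKW} construct regional correctors, estimate them by a multi-scale Poincar\'e inequality, and insert them in a two-scale expansion. The scale $\log^{1/d}k$, above which degeneracy becomes harmless, already appears there. For $\alpha<1$ those papers also compare the two equations directly in $L^2$, which gives the second entry of the minimum in $r_k$.

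The critical index $\alpha=2$, with static and uniformly elliptic coefficients, was studied by Chen, Gu and Wang \cite{CGW} and by Bou-Rabee and Dario \cite{BD}. The revised version of \cite{BD} is closest to this paper in method. It uses no correctors: the limit solution is inserted in the lattice equation, and the remainder is absorbed by an energy estimate. We follow the same outline. In \cite{BD} the random part of the remainder is routed along nearest-neighbor paths, which requires a positive lower bound on the conductances and produces a random field depending on the datum. Corollary \ref{C:CCKW} allows conductances to vanish and requires one $k_0$ for all data, so we treat this part differently. For periodic coefficients, a proof without correctors has been announced in \cite{KNW}.

\begin{remark}
Our estimate of the remainder combines two known tools.
\begin{itemize}
\item[(1)] The kernel $|x-y|^{-d-\alpha}$ is the mass of the balls containing both $x$ and $y$, for a suitable measure on balls. This is the decomposition of Fefferman and de la Llave \cite{FL}; see also \cite{HS}. It turns the Dirichlet form into an integral of forms of complete graphs.
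\item[(2)] The Laplacian of a complete graph with independent weights is close to its mean in operator norm. Estimates of this kind are standard for random graphs \cite{O} and in spectral sparsification \cite{ST}. We prove the one we need by the usual net argument \cite[Section 4.4]{V}.
\end{itemize}
The bound in (2) does three things: it makes the remainder small, it supplies the coercivity that degenerate weights lack, and it holds for all test functions at once. The balls on which it fails are controlled by a first moment, integrated in time. Hence no estimate has to be uniform in $t$.
\end{remark}

Section \ref{s2} sets up these two tools, Section \ref{s3} estimates $\LL_t^{k,\w}-\bar\LL$, and Section \ref{s4} proves Theorem \ref{T:main} and Corollary \ref{C:CCKW}. No result of the homogenization papers cited above is used.

\section{Dirichlet forms on balls}\label{s2}

From now on {\bf Assumption (A)} is in force and $\sigma$ is as in Theorem \ref{T:main}. The letter $C$ denotes constants depending only on $d,\alpha,\sigma,K_1,M$. Let $\Gamma:=k^{-1}\Z^d$, $\langle f,\phi\rangle:=k^{-d}\sum_{x\in\Gamma}f(x)\phi(x)$ and $\|f\|:=\langle f,f\rangle^{1/2}$. Functions on $\R^d$ are restricted to $\Gamma$ when necessary. Since $\rho\in L^2(\R^d)$ and $\rho$ varies by a bounded factor on unit cubes,
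\begin{equation}\label{e:rho}
\|\rho(\cdot+z)\|\le C\qquad\text{for all }z\in\R^d\text{ and }k\ge1.
\end{equation}
Given $k$, $t$ and $\w$, we write, for $x\ne y$ in $\Gamma$,
$$
a_{x,y}:=w_{k^\alpha t,kx,ky}(\w),\qquad m:=\sK(k^\alpha t)\in[K_1,M],\qquad \xi_{x,y}:=a_{x,y}-m\in[-M,M].
$$

\subsection{Decomposition into balls}
For a bounded symmetric array $b$, an open Euclidean ball $B=B(p,r)$ and $f,\phi\in L^2(\Gamma)$, define
\begin{align*}
\E^b(f,\phi)&:=\frac{k^{-2d}}2\sum_{x\ne y\in\Gamma}\frac{b_{x,y}}{|x-y|^{d+\alpha}}\big(f(x)-f(y)\big)\big(\phi(x)-\phi(y)\big),\\
D_B^b(f,\phi)&:=\frac{k^{-2d}}2\sum_{x\ne y\in B\cap\Gamma}b_{x,y}\big(f(x)-f(y)\big)\big(\phi(x)-\phi(y)\big).
\end{align*}
We omit the superscript when $b\equiv1$, and write $\E^b(f)$, $D_B^b(f)$ when $\phi=f$. As $k^{-d}\sum_{z\in\Gamma\setminus\{0\}}|z|^{-d-\alpha}\le Ck^\alpha$, the operator $\LL_t^{k,\w}$ is bounded on $L^2(\Gamma)$, and
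\begin{equation}\label{e:form}
-\langle\LL_t^{k,\w}f,\phi\rangle=\E^a(f,\phi),\qquad \E(\phi)\le Ck^\alpha\|\phi\|^2.
\end{equation}

Let $\nu(dB):=c_*r^{-2d-\alpha-1}\,dp\,dr$, a measure on the balls $B(p,r)$, $p\in\R^d$, $r>0$. For $x\ne y$, the mass
$$
\nu\{B:x,y\in B\}=c_*\int_0^\infty|B(x,r)\cap B(y,r)|\,r^{-2d-\alpha-1}\,dr
$$
is positive and finite, depends only on $|x-y|$, and is homogeneous of degree $-d-\alpha$. We choose $c_*=c_*(d,\alpha)$ so that it equals $|x-y|^{-d-\alpha}$. Then Fubini's theorem gives
\begin{equation}\label{e:balls}
\E^b(f,\phi)=\int D_B^b(f,\phi)\,\nu(dB).
\end{equation}

\subsection{Good and bad balls}
We use Hoeffding's inequality \cite{H} in the following form: if $X_1,\dots,X_j$ are independent with values in $[0,M]$ and $c_1,\dots,c_j$ are real numbers, then for $s>0$,
$$
\Pp\Big(\Big|\sum_ic_i(X_i-\Ee X_i)\Big|>s\Big)\le2\exp\Big(-\frac{2s^2}{M^2\sum_ic_i^2}\Big).
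$$

\begin{lemma}\label{L:graph}
Fix $t\ge0$, $\delta>0$ and a ball $B$ containing $n\ge1$ points of $\Gamma$. Put $q:=\exp(-\delta^2n/(16M^2))$. With probability at least $1-20nq$,
\begin{equation}\label{e:good}
|D_B^\xi(f,\phi)|\le\delta\,D_B(f)^{1/2}D_B(\phi)^{1/2}\qquad\text{for all }f,\phi.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $9q\le1$. Both sides of \eqref{e:good} are unchanged when constants are added to $f$ and $\phi$, so we view $f,\phi$ as vectors in $\R^n$ with coordinate sum zero. Then
$$
k^{2d}D_B(f)=n|f|^2,\qquad k^{2d}D_B^\xi(f,\phi)=f\cdot(S-\Xi)\phi,
$$
where $\Xi$ is the symmetric matrix $(\xi_{x,y})_{x,y\in B\cap\Gamma}$ with zero diagonal, and $S$ is the diagonal matrix of its row sums. It suffices to show that $S$ and $\Xi$ both have operator norm at most $\delta n/2$.

By Hoeffding's inequality, each row sum exceeds $\delta n/2$ in absolute value with probability at most $2q$. For a unit vector $v$ we have $v\cdot\Xi v=\sum_{\{x,y\}}2v_xv_y\xi_{x,y}$, and the squares of the coefficients add up to at most $2$. Hence $\Pp(|v\cdot\Xi v|>\delta n/4)\le2q^n$. By volume comparison, the unit sphere has a $\frac14$-net $\mathcal N$ with at most $9^n$ points. Moreover $\|\Xi\|_{\rm op}\le\max_{v\in\mathcal N}|v\cdot\Xi v|+\frac12\|\Xi\|_{\rm op}$. So the probability of failure is at most $2nq+2(9q)^n\le20nq$.
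\end{proof}

A ball of radius $r\ge\sqrt d/k$ contains between $c_1(kr)^d$ and $C(kr)^d$ points of $\Gamma$, where $c_1=c_1(d)>0$. Fix $A\ge\sqrt d$ with $c_1K_1^2A^d\ge640M^2$, and set
$$
\eps:=\frac{A\log^{1/d}k}{k},\qquad \tau:=\frac{\sigma+d}2\in(\sigma,d),\qquad \theta(r):=1\wedge(\eps/r)^{\tau/2}.
$$
We only consider $k\ge3$ so large that $\eps\le1$. Call $B(p,r)$ \emph{small} if $r<\eps$. A ball with $r\ge\eps$ is \emph{good} (at time $t$) if \eqref{e:good} holds with $\delta=K_1\theta(r)/2$, and \emph{bad} otherwise. This condition involves finitely many coefficients and is measurable in $(t,\w,p,r)$. The bad balls will enter only through
$$
Z_k(t):=k^{\alpha-2d}\sum_{x\ne y\in\Gamma}\rho(x)^2\,\nu\{B:\ B\text{ is bad at time }t,\ x,y\in B\}.
$$

\begin{lemma}\label{L:bad}
For a.e.\ $\w$ and every $T>0$, we have $\int_0^TZ_k(t)\,dt\le k^{-2}$ for all large $k$.
\end{lemma}

\begin{proof}
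Fix $t$ and a ball of radius $s\eps$, $s\ge1$. In Lemma \ref{L:graph} we have $\delta^2=K_1^2s^{-\tau}/4$ and $c_1A^ds^d\log k\le n\le Cs^d\log k$. By the choice of $A$, the ball is bad with probability at most
$$
Cs^d(\log k)\,k^{-10s^{d-\tau}}\le Cs^de^{-s^{d-\tau}}k^{-9}\log k\le Ck^{-8}.
$$
By Fubini's theorem and \eqref{e:rho},
$$
\Ee Z_k(t)\le Ck^{\alpha-2d-8}\sum_{x\ne y\in\Gamma}\frac{\rho(x)^2}{|x-y|^{d+\alpha}}\le Ck^{2\alpha-8}\le Ck^{-4}.
$$
Thus $\sum_kk^2\int_0^TZ_k(t)\,dt$ has finite expectation, and its terms tend to $0$ almost surely. Apply this to all integers $T$.
\end{proof}

\section{The difference between $\LL_t^{k,\w}$ and the limit $\bar\LL$}\label{s3}

In this section $f\in C^2(\R^d)$ satisfies
\begin{equation}\label{e:f}
|\nabla^if|\le\rho,\qquad i=0,1,2.
\end{equation}
Put $\Delta_zf:=\frac12\big(f(\cdot+z)+f(\cdot-z)\big)-f$. Taylor's formula, Minkowski's inequality and \eqref{e:rho} give
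\begin{equation}\label{e:incr}
\|f(\cdot+z)-f\|+\|\nabla f(\cdot+z)-\nabla f\|\le C(1\wedge|z|),\qquad\|\Delta_zf\|\le C(1\wedge|z|^2)
\end{equation}
for all $z\in\R^d$.

We first consider unit conductances with the small balls removed. Let $J_\eps(z)$ be the $\nu$-measure of the balls of radius at least $\eps$ containing $0$ and $z$. This kernel is even, satisfies $0\le J_\eps(z)\le|z|^{-d-\alpha}$, and equals $|z|^{-d-\alpha}$ for $|z|\ge2\eps$. By evenness and the translation invariance of $\nu$,
\begin{equation}\label{e:Leps}
\int_{\{r\ge\eps\}}D_B(f,\phi)\,\nu(dB)=-\langle\Lambda_\eps f,\phi\rangle,
\qquad\text{where}\quad
\Lambda_\eps f:=k^{-d}\sum_{z\in\Gamma\setminus\{0\}}J_\eps(z)\Delta_zf.
\end{equation}

\begin{lemma}\label{L:riemann}
If $f$ satisfies \eqref{e:f}, then $\|\Lambda f\|\le C$ and $\|\Lambda_\eps f-\Lambda f\|\le C\eps^{1-\alpha/2}$.
\end{lemma}

\begin{proof}
We have $\Lambda f=\int_{\R^d}H(z)\,dz$ with $H(z):=|z|^{-d-\alpha}\Delta_zf$. By \eqref{e:incr},
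$$
\|H(z)\|\le C\frac{1\wedge|z|^2}{|z|^{d+\alpha}},\qquad
\|\nabla_zH(z)\|\le C\frac{1\wedge|z|}{|z|^{d+\alpha}}\le C|z|^{-d-\alpha/2}.
$$
The first bound gives $\|\Lambda f\|\le C$. Now split the integral over the cells $Q_z:=z+(0,k^{-1}]^d$, $z\in\Gamma$, which have diameter $\sqrt d/k\le\eps$. The points $z$ with $|z|<2\eps$ and their cells contribute to $\|\Lambda_\eps f-\Lambda f\|$ at most
$$
Ck^{-d}\sum_{z\in\Gamma:\,0<|z|<2\eps}|z|^{2-d-\alpha}+C\int_{\{|y|\le3\eps\}}|y|^{2-d-\alpha}\,dy\le C\eps^{2-\alpha}.
$$
For $|z|\ge2\eps$ we have $J_\eps(z)\Delta_zf=H(z)$, and $|z|/2\le|y|\le2|z|$ on $Q_z$. These points contribute at most
$$
\sum_{z\in\Gamma:\,|z|\ge2\eps}\int_{Q_z}\|H(z)-H(y)\|\,dy\le\frac Ck\int_{\{|y|\ge\eps\}}|y|^{-d-\alpha/2}\,dy\le C\eps^{1-\alpha/2}.
$$
Since $\eps\le1$, the lemma follows.
\end{proof}

The next estimate holds for every $t$ and every $\w$. Note that the energy on its right-hand side is that of the degenerate conductances.

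\begin{proposition}\label{P:key}
For all $f$ satisfying \eqref{e:f} and all $\phi\in L^2(\Gamma)$,
$$
\big|\langle\LL_t^{k,\w}f-\bar\LL f,\phi\rangle\big|\le C\eps^{\sigma/2}\,\E^a(\phi)^{1/2}+CR_k(t)\|\phi\|,
$$
where $R_k(t):=\eps^{\sigma/2}+Z_k(t)^{1/2}+|\sK(k^\alpha t)-\sK|$.
\end{proposition}

\begin{proof}
Use \eqref{e:form} and \eqref{e:balls}, and write $D_B^a=D_B^\xi+mD_B$ on the balls that are not small. With \eqref{e:Leps}, this gives
\begin{align*}
\langle\bar\LL f-\LL_t^{k,\w}f,\phi\rangle
&=\bigg(\int_{\rm small}D_B^a(f,\phi)\,d\nu+\int_{\rm good}D_B^\xi(f,\phi)\,d\nu\bigg)\\
&\quad+\int_{\rm bad}D_B^\xi(f,\phi)\,d\nu+\langle\sK\Lambda f-m\Lambda_\eps f,\phi\rangle\\
&=:I_1+I_2+I_3.
\end{align*}

On a small ball, $\theta(r)=1$, and the Cauchy--Schwarz inequality gives $|D_B^a(f,\phi)|\le M^{1/2}D_B(f)^{1/2}D_B^a(\phi)^{1/2}$. On a good ball, \eqref{e:good} with $f=\phi$ shows that
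$$
D_B^a(\phi)=mD_B(\phi)+D_B^\xi(\phi)\ge\tfrac12K_1D_B(\phi).
$$
A second use of \eqref{e:good} then gives $|D_B^\xi(f,\phi)|\le M^{1/2}\theta(r)D_B(f)^{1/2}D_B^a(\phi)^{1/2}$. So, by the Cauchy--Schwarz inequality and \eqref{e:balls},
$$
|I_1|^2\le M\,\E^a(\phi)\int\theta(r)^2D_B(f)\,\nu(dB).
$$
There are at most $C(kr)^d$ points $z\in\Gamma$ with $0<|z|<2r$, for every $r>0$. Hence, by \eqref{e:incr},
$$
\int_{\R^d}D_{B(p,r)}(f)\,dp\le Cr^dk^{-d}\sum_{z\in\Gamma:\,0<|z|<2r}\|f(\cdot+z)-f\|^2\le Cr^{2d}(1\wedge r)^2\le Cr^{2d+\alpha+\sigma},
$$
where the last step uses $0<\alpha+\sigma\le2$. Since $0<\sigma<\tau$,
$$
\int\theta(r)^2D_B(f)\,\nu(dB)\le C\int_0^\infty\big(1\wedge(\eps/r)^\tau\big)r^{\sigma-1}\,dr\le C\eps^\sigma.
$$
Thus $|I_1|\le C\eps^{\sigma/2}\E^a(\phi)^{1/2}$.

On a bad ball we use only $|D_B^\xi(f,\phi)|\le MD_B(f)^{1/2}D_B(\phi)^{1/2}$. As $(f(x)-f(y))^2\le2\rho(x)^2+2\rho(y)^2$, we have $\int_{\rm bad}D_B(f)\,d\nu\le2k^{-\alpha}Z_k(t)$. Therefore, by \eqref{e:balls} and \eqref{e:form},
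$$
|I_2|^2\le2M^2k^{-\alpha}Z_k(t)\,\E(\phi)\le CZ_k(t)\|\phi\|^2.
$$

Finally, Lemma \ref{L:riemann} and $\sigma\le2-\alpha$ give $|I_3|\le C\big(|m-\sK|+\eps^{\sigma/2}\big)\|\phi\|$.
\end{proof}

\section{Proofs of the convergence rates}\label{s4}

\begin{proof}[Proof of Theorem $\ref{T:main}$]
By Lemma \ref{L:bad}, for a.e.\ $\w$ we can choose $k_0(\w)\ge3$ such that $\eps\le1$ and $\int_0^TZ_k(t)\,dt\le k^{-2}$ for all $k\ge k_0(\w)$. This choice does not involve the data. Fix such a $k$. By linearity we may assume that $N(\bar u)\le1$, so that $\bar u(t,\cdot)$ satisfies \eqref{e:f} for each $t$.

Let $v(t):=u_k^\w(t,\cdot)-\bar u(t,\cdot)$ on $\Gamma$. Since $|\partial_t\bar u|\le\rho$, the map $v:[0,T]\to L^2(\Gamma)$ is absolutely continuous. It satisfies
$$
\partial_tv=\LL_t^{k,\w}v+(\LL_t^{k,\w}-\bar\LL)\bar u,\qquad v(0)=0.
$$
Take the inner product with $v$ and apply Proposition \ref{P:key}. For a.e.\ $t$,
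$$
\frac12\frac d{dt}\|v\|^2\le-\E^a(v)+C\eps^{\sigma/2}\E^a(v)^{1/2}+CR_k(t)\|v\|\le C\eps^\sigma+CR_k(t)\|v\|.
$$
So $V:=\sup_{t\le T}\|v(t)\|$ satisfies $V^2\le CT\eps^\sigma+CV\int_0^TR_k(t)\,dt$. By the Cauchy--Schwarz inequality,
$$
\int_0^TR_k(t)\,dt\le T\eps^{\sigma/2}+\sqrt T\,k^{-1}+T\sqrt{\pi(k^\alpha T)}.
$$
As $k^{-1}\le\eps\le\eps^{\sigma/2}$, we obtain $V\le C(1+T)\big(\eps^{\sigma/2}+\sqrt{\pi(k^\alpha T)}\big)$.

To pass from $\Gamma$ to $\R^d$, note that by \eqref{e:incr},
$$
\|u_k^\w(t,\cdot)-\bar u(t,\cdot)\|_{L^2(\R^d)}^2=k^d\int_{(0,k^{-1}]^d}\|u_k^\w(t,\cdot)-\bar u(t,\cdot+z)\|^2\,dz\le(V+Ck^{-1})^2.
$$
This proves \eqref{e:main}.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{C:CCKW}$]
Here $\bar u=f$ and $N(f)<\infty$ for every $\beta\in(0,\infty]$. It remains to choose $\sigma$, independently of the data, so that $(k^{-1}\log^{1/d}k)^{\sigma/2}$ is at most a constant multiple of $r_k$ for $k\ge3$. Note that $\kappa\le1$ and $\ell\ge\alpha/(2d)$.

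If $\alpha\ge1$, then $d>\alpha\ge2-\alpha$, and we take $\sigma=2-\alpha$. Then $\sigma/(2d)\le\ell$, so $(k^{-1}\log^{1/d}k)^{\sigma/2}\le r_k$.

If $\alpha<1$, then $r_k\ge k^{-s/2}$, where
$$
s:=\max\Big\{\alpha,\ \frac{(2-2\alpha)\wedge d}{1+\gamma}\Big\}<(2-\alpha)\wedge d.
$$
Any rational $\sigma$ with $s<\sigma<(2-\alpha)\wedge d$ will do. Only countably many values of $\sigma$ are used, so one null set serves for all $\gamma>0$.
\end{proof}

\end{document}
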